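\documentclass{amsart}
\usepackage{times,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Remark}[Lemma]{Remark}

\def\C{\mathbb C}
\def\F{\mathbb F}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\O{\mathcal O}
\def\X{\mathcal X}
\def\fa{\mathfrak a}
\def\fc{\mathfrak c}
\def\fp{\mathfrak p}
\def\fq{\mathfrak q}
\def\fP{\mathfrak P}
\def\N{\mathrm N}
\def\wh{\widehat}
\def\Gal{\operatorname{Gal}}
\def\Spec{\operatorname{Spec}}
\def\hgt{\operatorname{ht}}

\begin{document}

\title{Power bases in fields of singular moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By comparing the class number of an imaginary quadratic field with its
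least non-split prime, we prove that only finitely many singular moduli
generate a number field with a power integral basis. The same is true
of ring class fields, and both results are unconditional and effective.
We also prove finiteness, ineffectively, for the ring class fields over
an arbitrary totally real field. In addition, we determine the number of
generators of the ring of integers of a Hilbert class field up to a
bounded error, and give an asymptotic formula for the logarithm of the
index of the order generated by a singular modulus.
\end{abstract}
\maketitle

\section{Introduction}

For a negative discriminant $D$, we let $h(D)$ be the class number of
the quadratic order of discriminant $D$ and put $K=\Q(\sqrt D)$. The
$j$-invariants of the elliptic curves with complex multiplication by
this order are the \emph{singular moduli} of discriminant $D$. Each of
them is an algebraic integer $j$ of degree $h(D)$, and $K(j)$ is the
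ring class field of the order \cite{Cox}. An extension $L/E$ of number
fields is \emph{monogenic} if $\O_L=\O_E[\theta]$ for some $\theta$, and
a field $L$ is monogenic if $L/\Q$ is. The problem of deciding which
fields are monogenic is usually attributed to Hasse. This paper is about
that problem for the fields $\Q(j)$ and $K(j)$.

Much is known about abelian extensions of $\Q$. Cyclotomic fields and
their maximal real subfields are monogenic, and Gras \cite{Gras} showed
that a cyclic field of prime degree $\ell\ge5$ is monogenic only if it is
the maximal real subfield of a cyclotomic field. Over an imaginary
quadratic field, Cassou-Nogu\`es and Taylor \cite{CNT} and Schertz
\cite{Schertz} used division values of elliptic functions to prove that
large families of ray class fields are monogenic over the Hilbert class
field. Cougnard and Fleckinger \cite{CF} found a ray class field for
which this fails, and Cougnard \cite{Cougnard} carried Gras's method over
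to cyclic extensions of prime degree of imaginary quadratic fields.

The constructions with elliptic functions take the Hilbert class field
as their base, so they give no information about that field itself. For
the particular generator $j$, Gross and Zagier \cite{GZ} computed the
discriminant of the minimal polynomial when $-D$ is prime. This
generator is a poor one, however, and there may be much better ones. For
instance, when $D=-23$, the ring of integers of $\Q(j)$ is generated by
a root of $x^3-x-1$. To our knowledge it has not been decided whether
there are infinitely many such examples. Our main result shows that
there are not.

\begin{Theorem}\label{thm:main}
There is an effectively computable constant $D_0$ with the following
property. If $j$ is a singular modulus of discriminant $D$ with
$|D|>D_0$ and $K=\Q(\sqrt D)$, then none of the extensions
$\Q(j)/\Q$, $K(j)/K$, and $K(j)/\Q$ is monogenic.
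\end{Theorem}

The obstruction we use goes back to Dedekind and Hensel \cite{Hensel}: a
ring generated by one element has at most $|k|$ homomorphisms to a
finite field $k$. The closest earlier application that we know of is due
to Smith \cite{Smith}, who used it, in particular at supersingular
primes, to show that many division fields of elliptic curves are not
monogenic. In our situation the obstruction requires a prime $p$ that
does not split in $K$ and satisfies, roughly, $p^2<h(D)$. Thus $p$ has to
be smaller than about $|D|^{1/4}$. Burgess's estimate \cite{Burgess},
combined with Vinogradov's device for bounding the least quadratic
non-residue, provides such a prime. To obtain an effective result, we
replace Siegel's theorem by the remark that if the least non-split prime
is large, then there are many reduced forms.

Thanks to a subconvexity bound of Wu \cite{Wu}, the argument also works
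over a totally real field $F$. For a totally imaginary quadratic
extension $K/F$ and a nonzero ideal $\fc$ of $\O_F$, let $H_\fc$ be the
ring class field of conductor $\fc$ (Definition \ref{def:ring class}).

\begin{Theorem}\label{thm:general}
Let $F$ be a totally real field, and let $\X$ be a scheme of finite type
over $\Z$ whose fibers have dimension at most $1$. For all but finitely
many pairs $(K,\fc)$, every number field $L$ with $LK=H_\fc$ has the
following properties.
\begin{enumerate}
\item[(i)] The extension $L/(L\cap K)$ is not monogenic.
\item[(ii)] $\Spec\O_L$ is not isomorphic to a closed subscheme of $\X$.
\end{enumerate}
\end{Theorem}

Our last two results measure how far these rings of integers are from
being monogenic.

\begin{Theorem}\label{thm:generators}
Let $K$ be an imaginary quadratic field with discriminant $-q$, class
number $h$, and Hilbert class field $H$. Let $y$ be the least prime that
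does not split in $K$, and let $\mu(K)$ be the least number of generators
of the $\O_K$-algebra $\O_H$. If $q$ is sufficiently large, then
$$
  -\frac12\le\mu(K)-\frac{\log h}{2\log y}\le\frac52.
$$
Consequently, $\mu(K)\to\infty$ as $q\to\infty$ if and only if
$\log y=o(\log q)$.
\end{Theorem}

\begin{Theorem}\label{thm:index}
Let $j$ be a singular modulus of discriminant $D$ and absolute
logarithmic height $\hgt(j)$. As $|D|\to\infty$, we have
$$
  \log\,[\O_{\Q(j)}:\Z[j]]=(1+o(1))\,h(D)^2\hgt(j).
$$
\end{Theorem}

The condition $\log y=o(\log q)$ in Theorem \ref{thm:generators} is the
assertion of Vinogradov's conjecture for odd quadratic characters. No
hypothesis on zeros of $L$-functions is used in this paper. We do not
compute $D_0$ or list the monogenic cases, and our proof of Theorem
\ref{thm:general} is ineffective when $F\neq\Q$.

Section \ref{sec:ring class} describes the non-split primes in a ring
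class field and derives the obstruction. In Section \ref{sec:least}, we
bound the least non-split prime and compare it with the class number.
Theorems \ref{thm:main} and \ref{thm:general} are proved in Section
\ref{sec:power}, which also contains examples. Theorems
\ref{thm:generators} and \ref{thm:index} are proved in Section
\ref{sec:generators}.

\section{Ring class fields}\label{sec:ring class}

\subsection{Basic theory}
Let $F$ be a totally real field of degree $g$, and let $K$ be a totally
imaginary quadratic extension of $F$. We write $\N$ for the absolute
norm of an ideal and $q$ for the norm of the relative discriminant of
$K/F$. Let $\chi$ be the quadratic character of $K/F$. Thus
$\chi(\fp)=1$, $-1$, or $0$ according as the prime $\fp$ of $F$ is split,
inert, or ramified in $K$. In the last two cases we call $\fp$
\emph{non-split}. A hat denotes the tensor product with $\wh\Z$.

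\begin{Definition}\label{def:ring class}
For a nonzero ideal $\fc$ of $\O_F$, put $\O_\fc=\O_F+\fc\O_K$ and
$$
  G_\fc=\wh K^\times/K^\times\wh F^\times\wh\O_\fc^\times,\qquad
  h_\fc=|G_\fc|.
$$
The \emph{ring class field} $H_\fc$ is the abelian extension of $K$ whose
Galois group is identified with $G_\fc$ by the Artin map. When
$\fc=\O_F$, we write $G_1$ and $h_1$.
\end{Definition}

Suppose that $F=\Q$ and $\fc=f\Z$. Since
$\wh\Q^\times=\Q^\times\wh\Z^\times$, the group $G_\fc$ is the class
group of the order of discriminant $D=-qf^2$. Hence $h_\fc=h(D)$ and
$H_\fc=K(j)$ for every singular modulus $j$ of discriminant $D$.

\begin{Lemma}\label{lem:conductor}
We have $h_\fc\ge h_1$. If $w_K$ is the number of roots of unity in $K$,
then
$$
  h_\fc\ge\frac{h_1}{w_K}\,\N\fc\prod_{\fp|\fc}
  \left(1-\frac1{\N\fp}\right).
$$
In particular, for fixed $K$, we have $h_\fc\to\infty$ effectively as
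$\N\fc\to\infty$.
\end{Lemma}

\begin{proof}
The natural map $G_\fc\to G_1$ is surjective. Its kernel is the quotient
of
$$
  U=\wh F^\times\wh\O_K^\times/\wh F^\times\wh\O_\fc^\times
  \simeq(\O_K/\fc\O_K)^\times/(\O_F/\fc)^\times
$$
by the image of
$V=(K^\times\cap\wh F^\times\wh\O_K^\times)/F^\times$. The order of $U$
is $\N\fc\prod_{\fp|\fc}(1-\chi(\fp)/\N\fp)$. The map
$x\mapsto x/\overline x$ is injective on $V$. Its values are units all of
whose conjugates have absolute value $1$, so they are roots of unity.
Hence $|V|\le w_K$.
\end{proof}

\begin{Lemma}\label{lem:residue}
Let $\fp$ be a non-split prime, and let $\fc'$ be the part of $\fc$ prime
to $\fp$. Every prime of $H_\fc$ above $\fp$ has a residue field with
$\N\fp$ or $(\N\fp)^2$ elements. Its ramification index over $K$ is at
most $h_\fc/h_{\fc'}$.
\end{Lemma}

\begin{proof}
Let $\fP$ be the prime of $K$ above $\fp$. Its decomposition group in
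$G_\fc$ is the image of $K_\fP^\times$, and its inertia group is the image
of $\O_{K,\fP}^\times$. The image of $F_\fp^\times$ is trivial. Therefore
the residue degree of $\fP$ in $H_\fc$ divides the order of
$K_\fP^\times/F_\fp^\times\O_{K,\fP}^\times$. If $\fp$ is inert, this
order is $1$ and $\N\fP=(\N\fp)^2$. If $\fp$ is ramified, it is $2$ and
$\N\fP=\N\fp$. This proves the first assertion. The second holds because
$\fP$ is unramified in the subfield $H_{\fc'}$.
\end{proof}

\subsection{Points over finite fields}
In this subsection, $\fp$ is a non-split prime, $\fP$ is the prime of $K$
above it, and $p$ is the rational prime below it. We let $e\le2g$ be the
ramification index of $\fP$ over $p$, and we let $k$ be the subfield of
$\overline\F_p$ with $(\N\fp)^2$ elements. As above, $\fc'$ is the part
of $\fc$ prime to $\fp$.

\begin{Proposition}\label{prop:points}
Let $L$ be a number field with $LK=H_\fc$. Then there are at least
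$h_{\fc'}/e$ ring homomorphisms $\O_L\to k$ that have the same
restriction to $\O_{L\cap K}$.
\end{Proposition}

\begin{proof}
Fix an embedding $\iota:H_\fc\to\overline\Q_p$ inducing the prime $\fP$
on $K$. Since $LK=H_\fc$, the $h_\fc$ embeddings $\iota\sigma|_L$, for
$\sigma\in\Gal(H_\fc/K)$, are distinct. By reduction they give
homomorphisms $\rho_\sigma:\O_L\to\overline\F_p$, which agree on
$\O_{L\cap K}$. By Lemma \ref{lem:residue}, each $\rho_\sigma$ takes its
values in $k$.

Let $\rho$ be one of these homomorphisms, with kernel $\fq$. The
embeddings $L\to\overline\Q_p$ that reduce to $\rho$ correspond to the
$\Q_p$-embeddings of $L_\fq$ with a prescribed restriction to the maximal
unramified subextension. Their number is the ramification index of $\fq$
over $p$. As $\fq$ lies below a prime of $H_\fc$ above $\fP$, Lemma
\ref{lem:residue} shows that this index is at most $eh_\fc/h_{\fc'}$.
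Hence at least $h_{\fc'}/e$ of the $\rho_\sigma$ are distinct.
\end{proof}

\begin{Corollary}\label{cor:obstruction}
Let $L$ be a number field with $LK=H_\fc$.
\begin{enumerate}
\item[(i)] If $\O_L$ is generated by $m$ elements as an algebra over
  $\O_{L\cap K}$, then $h_{\fc'}\le e(\N\fp)^{2m}$.
\item[(ii)] If $\Spec\O_L$ is a closed subscheme of a scheme $\X$, then
  $h_{\fc'}\le e\,|\X(k)|$.
\end{enumerate}
\end{Corollary}

\begin{proof}
In (i), the homomorphisms of Proposition \ref{prop:points} are
distinguished by their values on the $m$ generators. In (ii), they
define distinct points of $\X(k)$.
\end{proof}

\section{The least non-split prime}\label{sec:least}

In this section, $F$ is fixed and $K$ varies. We let $y$ be the least norm
of a non-split prime.

\subsection{Character sums}
We need the following two estimates.

\begin{theorem}[Burgess \cite{Burgess}]\label{thm:Burgess}
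Let $\psi$ be a non-principal Dirichlet character modulo $q$. For every
$\epsilon>0$ and $x\ge1$, we have
$$
  \sum_{n\le x}\psi(n)\ll_\epsilon x^{1/2}q^{3/16+\epsilon},
$$
with an effective implied constant.
\end{theorem}

\begin{theorem}[Wu \cite{Wu}]\label{thm:Wu}
Let $\xi$ be a unitary Hecke character of a number field $F$, with
analytic conductor $C(\xi)$. For every $\epsilon>0$, we have
$$
  L(1/2,\xi)\ll_{F,\epsilon}C(\xi)^{103/512+\epsilon}.
$$
\end{theorem}

Wu states the exponent as $1/4-(1-2\vartheta)/16+\epsilon$, where
$\vartheta$ is an admissible exponent towards the Ramanujan conjecture
for $\mathrm{GL}_2$ over $F$. We have inserted the value $\vartheta=7/64$
of Blomer and Brumley \cite{BB}.

\begin{Lemma}\label{lem:sum}
Let $W$ be a smooth function with compact support in $(0,1)$. For
$x\ge1$, we have
$$
  \sum_\fa\chi(\fa)W(\N\fa/x)\ll_{F,W}x^{1/2}q^{0.202},
$$
where $\fa$ runs over the nonzero ideals of $\O_F$. The implied constant
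is effective when $F=\Q$.
\end{Lemma}

\begin{proof}
For $F=\Q$, this follows from Theorem \ref{thm:Burgess} by partial
summation. In general, let $\widetilde W$ be the Mellin transform of $W$.
It is entire and decays rapidly in vertical strips. The function
$L(s,\chi)$ is entire and grows polynomially in such strips. By Mellin
inversion and a shift of the contour, the sum equals
$$
  \frac1{2\pi}\int_{-\infty}^\infty
  L(1/2+it,\chi)\,\widetilde W(1/2+it)\,x^{1/2+it}\,dt.
$$
The character $\chi|\cdot|^{it}$ has analytic conductor
$\ll_Fq(1+|t|)^g$. Since $103/512<0.202$, the lemma follows from Theorem
\ref{thm:Wu}.
\end{proof}

\subsection{Vinogradov's method}
The next proof is Vinogradov's argument, written for ideals. What matters
for us is that the resulting exponent is smaller than $1/4$.

\begin{Proposition}\label{prop:least}
If $q$ is sufficiently large in terms of $F$, then $y\le q^{0.248}$. When
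$F=\Q$, the required lower bound for $q$ is effective.
\end{Proposition}

\begin{proof}
Put $x=q^{0.405}$ and $z=q^{0.248}$, and suppose that $y>z$. Let $I(t)$ be
the number of nonzero ideals of $\O_F$ of norm at most $t$. There is a
constant $\kappa>0$ such that $I(t)=\kappa t+O(t^{1-1/g})$ for $t\ge1$
\cite[Chapter VI]{Lang}. Fix a function $W$ as in Lemma \ref{lem:sum}
with $0\le W\le1$ and $\int W(t)\,dt=0.99$. Partial summation gives
$$
  \sum_\fa W(\N\fa/x)=(0.99+o(1))\kappa x.
$$

An ideal $\fa$ with $\chi(\fa)\neq1$ is divisible by a non-split prime,
whose norm exceeds $z$. Hence the number of such ideals with
$\N\fa\le x$ is at most
$$
  \sum_{z<\N\fp\le x}I(x/\N\fp)
  =\kappa x\sum_{z<\N\fp\le x}\frac1{\N\fp}
  +O\Big(x^{1-1/g}\sum_{\N\fp\le x}(\N\fp)^{1/g-1}\Big).
$$
By the prime ideal theorem, the error term is $O(x/\log x)$ and
$$
  \sum_{z<\N\fp\le x}\frac1{\N\fp}=\log\frac{405}{248}+o(1).
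$$
Since $\log(405/248)<0.491$, we obtain
$$
  \sum_\fa\chi(\fa)W(\N\fa/x)\ge(0.99-2\cdot0.491+o(1))\kappa x
  =(0.008+o(1))\kappa x.
$$
By Lemma \ref{lem:sum}, the same sum is $O(xq^{-0.0005})$. This is a
contradiction for large $q$. All the estimates are effective when
$F=\Q$.
\end{proof}

\subsection{Comparison with the class number}
We use two lower bounds for class numbers.

\begin{theorem}[{Brauer--Siegel, see \cite[Chapter XVI]{Lang}}]
\label{thm:BS}
Let $K$ run over the number fields of a fixed degree, and denote the
class number, regulator, and discriminant of $K$ by $h_K$, $R_K$, and
$d_K$. Then $\log(h_KR_K)\sim\frac12\log|d_K|$ as $|d_K|\to\infty$.
\end{theorem}

\begin{theorem}[{Goldfeld, Gross--Zagier, see \cite{Oesterle}}]
\label{thm:GGZ}
For every $n$, there is an effectively computable bound for the absolute
discriminants of the imaginary quadratic fields of class number at most
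$n$.
\end{theorem}

\begin{Proposition}\label{prop:compare}
For every $B>0$, there is a constant $q_0$, depending on $F$ and $B$, such
that $h_1>By^2$ whenever $q>q_0$. When $F=\Q$, the constant $q_0$ is
effective.
\end{Proposition}

\begin{proof}
The group $G_1$ is the quotient of the class group of $K$ by the image of
the class group of $F$, so $h_1\ge h_K/h_F$. Moreover,
$R_K\le2^{g-1}R_F$ and $|d_K|=d_F^2q$. Theorem \ref{thm:BS} gives
$h_1\ge q^{0.499}$ for large $q$, whereas $y^2\le q^{0.496}$ by
Proposition \ref{prop:least}. This proves the first assertion.

Now let $F=\Q$. By Proposition \ref{prop:least}, once $q$ exceeds an
effective constant we have
$$
  y^{2.01}\le q^{0.49848}<\sqrt q/2.
$$
Let $a$ be a product of three distinct odd primes, each at most
$y^{0.67}$. These primes split in $K$, so there is an integer $b$ with
$-a<b\le a$ and $b^2\equiv-q\pmod{4a}$. Put $c=(b^2+q)/(4a)$. Since
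$a<\sqrt q/2$, we have $c>a$. Thus $aX^2+bXY+cY^2$ is a reduced form of
discriminant $-q$. It is primitive because $-q$ is a fundamental
discriminant. Distinct reduced forms are inequivalent, so Chebyshev's
estimate gives
$$
  h_1\ge\binom{\pi(y^{0.67})-1}{3}\gg\frac{y^{2.01}}{(\log y)^3}
$$
for large $y$. Hence there is an effective $y_0$, depending only on $B$,
such that $h_1>By^2$ if $y\ge y_0$. If $y<y_0$, it suffices to have
$h_1>By_0^2$. By Theorem \ref{thm:GGZ}, this holds beyond an effective
bound for $q$.
\end{proof}

\section{Non-existence of power bases}\label{sec:power}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:general}}
It remains to let the conductor vary. Since $\fc$ may be a power of the
least non-split prime, we need to be able to use a second prime.

\begin{Proposition}\label{prop:finite}
Fix $F$ and $B>0$. For all but finitely many pairs $(K,\fc)$, there is a
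non-split prime $\fp$ such that
$$
  h_{\fc'}>B(\N\fp)^2,
$$
where $\fc'$ is the part of $\fc$ prime to $\fp$. When $F=\Q$, the
exceptional pairs can be bounded effectively.
\end{Proposition}

\begin{proof}
Let $q_0$ be as in Proposition \ref{prop:compare}. If $q>q_0$, a non-split
prime of norm $y$ works for every $\fc$, because $h_{\fc'}\ge h_1$.

By Hermite's theorem, only finitely many fields $K$ have $q\le q_0$. For
each of them, choose two distinct non-split primes $\fp_1$ and $\fp_2$.
Let $\fc_i'$ be the part of $\fc$ prime to $\fp_i$. Then $\fc$ divides
$\fc_1'\fc_2'$, so $\N\fc_i'\ge(\N\fc)^{1/2}$ for at least one $i$. By
Lemma \ref{lem:conductor}, the prime $\fp_i$ works once $\N\fc$ exceeds an
effective bound depending on $K$ and $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Cover $\X$ by finitely many affine open subschemes. Each of them is cut
out of an affine space over $\Z$ by finitely many polynomials. Its fibers
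have dimension at most $1$ and, by B\'ezout's theorem, degree bounded
independently of the characteristic. Hence there is a constant $C\ge1$
such that $|\X(k)|\le C|k|$ for every finite field $k$
\cite[Lemma 1]{LW}.

Apply Proposition \ref{prop:finite} with $B=2gC$. For all but finitely
many pairs, we obtain a non-split prime $\fp$ with
$h_{\fc'}>2gC(\N\fp)^2$. Since $e\le2g$, this violates both the
inequality in Corollary \ref{cor:obstruction}(i) with $m=1$ and the
inequality in Corollary \ref{cor:obstruction}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $F=\Q$ and $B=2$ in Proposition \ref{prop:finite}, and apply
Corollary \ref{cor:obstruction}(i) to $L=\Q(j)$ and to $L=K(j)$. If $|D|$
exceeds an effective constant, then in both cases $\O_L$ is not generated
by one element over $\O_{L\cap K}$. In particular, it is not generated by
one element over $\Z$.
\end{proof}

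\subsection{Examples}

\begin{Example}
Suppose that $D\equiv5\pmod8$. Then $2$ is inert in $K$ and does not
divide the conductor. By Corollary \ref{cor:obstruction}, the field
$\Q(j)$ can be monogenic only if $h(D)\le4$. For instance, $h(-131)=5$.
In the corresponding quintic field, there are two primes of degree $2$
above $2$, while $\F_2[x]$ contains only one irreducible quadratic
polynomial.
\end{Example}

\begin{Example}
Let $D=-23$. The primes $2$ and $3$ split in $K$, so $y=5$, whereas
$h(D)=3$. There is no obstruction, in agreement with the power basis
mentioned in the introduction.
\end{Example}

\begin{Example}
Let $H$ be the Hilbert class field of a fixed imaginary quadratic field
$K$, and let $p$ be inert in $K$. If $p\nmid f$, then by Lemma
\ref{lem:residue} each prime of $H$ above $p$ has norm $p^2$ and splits
completely in the ring class field $H_{f\Z}$. Hence $H_{f\Z}/H$ is not
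monogenic when its degree exceeds $p^2$. Thus the results of
\cite{CNT,Schertz} on ray class fields have no analogue for ring class
fields of large conductor prime to $p$.
\end{Example}

\begin{Remark}
Our method does not decide which ray class fields are monogenic over $K$
itself. In those fields, the residue degree of a small inert prime grows
with the conductor.
\end{Remark}

\section{Generators and indices}\label{sec:generators}

\subsection{The number of generators}
Here $F=\Q$, and the notation is that of Theorem \ref{thm:generators}.
The reduction of the problem to a count at each prime follows Pleasants
\cite{Pleasants}. We include the short argument that we need.

\begin{Lemma}\label{lem:smallest}
If $q$ is sufficiently large, every residue field of $\O_H$ has at least
$y^2$ elements.
\end{Lemma}

\begin{proof}
Let $\fP$ be a prime of $K$ above $p$, and let $n$ be its order in the
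class group. The residue fields of $H$ above $\fP$ have $(\N\fP)^n$
elements. Write $\fP^n=\alpha\O_K$. If $\alpha\in\Z$, then $\fP$ is stable
under conjugation. Hence $p$ is non-split and
$(\N\fP)^n=\alpha^2\ge p^2\ge y^2$. If $\alpha\notin\Z$, then
$(\N\fP)^n=\alpha\overline\alpha\ge q/4$. By Proposition
\ref{prop:least}, this is at least $y^2$ for large $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generators}]
Corollary \ref{cor:obstruction}(i) gives $h\le2y^{2\mu(K)}$. Since
$y\ge2$, the lower bound follows.

For the upper bound, put $m=\lceil\log(2h)/(2\log y)\rceil$. We first show
that for every prime $\fP$ of $K$, the algebra $\O_H/\fP\O_H$ is generated
by $m$ elements over $k_0=\O_K/\fP$. This algebra is a product of $h/n$
copies of an extension $k_1/k_0$ of some degree $n$. The number of
elements of $k_1$ that do not generate it over $k_0$ is at most
$$
  \sum_{1\le d\le n/2}|k_0|^d\le2|k_1|^{1/2}-2\le|k_1|/2.
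$$
By Lemma \ref{lem:smallest}, the number of $m$-tuples generating $k_1$
over $k_0$ is therefore at least
$$
  |k_1|^m/2\ge y^{2m}/2\ge h.
$$
These tuples form at least $h/n$ Galois orbits. So
$k_0[x_1,\ldots,x_m]$ has at least $h/n$ maximal ideals with residue field
$k_1$. By the Chinese remainder theorem, it surjects onto $\O_H/\fP\O_H$.

Now choose $\theta_0\in\O_H$ with $H=K(\theta_0)$. The finite
$\O_K$-module $\O_H/\O_K[\theta_0]$ is supported on a finite set $S$ of
primes. Using the Chinese remainder theorem again, choose
$\theta_1,\ldots,\theta_m\in\O_H$ that generate $\O_H/\fP\O_H$ for every
$\fP\in S$. By Nakayama's lemma, $\O_H=\O_K[\theta_0,\ldots,\theta_m]$.
Hence
$$
  \mu(K)\le m+1\le\frac{\log h}{2\log y}+\frac52.
$$
The last assertion of the theorem follows because
$\log h\sim\frac12\log q$ by Theorem \ref{thm:BS}.
\end{proof}

\subsection{The index of a singular modulus}
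We combine three known results.

\begin{theorem}\label{thm:singular}
Let $j_1,\ldots,j_h$ be the singular moduli of discriminant $D$, where
$h=h(D)$.
\begin{enumerate}
\item[(i)] {\rm(Duke \cite{Duke}, Clozel--Ullmo \cite{CU})} As
  $|D|\to\infty$, the uniform probability measure on
  $\{j_1,\ldots,j_h\}$ converges weakly to the image $\nu$, under the
  $j$-function, of the normalized hyperbolic measure.
\item[(ii)] {\rm(Bilu--Faye--Zhu \cite{BFZ})} If $r\neq s$, then
  $|j_r-j_s|\ge800|D|^{-4}$.
\item[(iii)] {\rm(Bilu--Habegger--K\"uhne \cite[Section 4]{BHK})} We have
  $\hgt(j_1)\ge(3/\sqrt5)\log|D|-9.79$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:index}]
Write $\log^+t=\max(0,\log t)$ and $\log^-t=\max(0,-\log t)$. Put
$\lambda=\hgt(j)$ and $l_r=\log^+|j_r|$. Since $j$ is an algebraic
integer, $\sum_rl_r=h\lambda$. By Theorem \ref{thm:singular}(iii), we may
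assume that $\lambda\ge\log|D|$. The logarithm of the absolute
discriminant of $\Z[j]$ is
$$
  \Delta=\sum_{r\neq s}\log|j_r-j_s|.
$$
From $\log|j_r-j_s|\le l_r+l_s+\log2$, we get
$\Delta\le2h^2\lambda+h^2\log2$.

For a lower bound, fix $0<\epsilon<1$. The measure $\nu$ is a probability
measure on $\C$ without atoms, so the diagonal has measure $0$ for
$\nu\times\nu$. By Theorem \ref{thm:singular}(i), there are $T>1$ and
$0<\delta<1$ such that the following holds for all large $|D|$. The set
$S=\{r:|j_r|\le T\}$ has at least $(1-\epsilon)h$ elements, and at most
$\epsilon h^2$ pairs $(r,s)$ satisfy $|j_r-j_s|\le\delta$. Theorem
\ref{thm:singular}(ii) then gives
$$
  \sum_{r\neq s}\log^-|j_r-j_s|
  \le4\epsilon h^2\log|D|+h^2\log(1/\delta).
$$
If $s\in S$, then $\log^+|j_r-j_s|\ge l_r-\log(1+T)$. We keep only the
ordered pairs with exactly one index in $S$. Since
$\sum_{r\notin S}l_r\ge h\lambda-h\log T$, we obtain
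$$
  \sum_{r\neq s}\log^+|j_r-j_s|
  \ge2|S|\sum_{r\notin S}\big(l_r-\log(1+T)\big)
  \ge2(1-\epsilon)h^2\lambda-O_\epsilon(h^2).
$$
Thus $\Delta\ge(2-6\epsilon)h^2\lambda-O_\epsilon(h^2)$. As
$\lambda\to\infty$ and $\epsilon$ is arbitrary, we conclude that
$\Delta=(2+o(1))h^2\lambda$.

Finally, write $D=-qf^2$. Every character of $\Gal(K(j)/K)$ has conductor
dividing $f\O_K$. The conductor-discriminant formula gives
$|d_{K(j)}|\le q^hf^{2h}=|D|^h$, and hence $|d_{\Q(j)}|\le|D|^{h/2}$.
Since $h\to\infty$, it follows that
$$
  2\log\,[\O_{\Q(j)}:\Z[j]]=\Delta-\log|d_{\Q(j)}|
  =(2+o(1))h^2\lambda. \qedhere
$$
\end{proof}

\end{document}
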